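\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sets}{\mathrm{Sets}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

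\begin{document}

\title[A short proof of Helmstutler's theorem]{A short proof of Helmstutler's theorem on conjugate pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Helmstutler proved that the two members of a conjugate pair of small categories have Quillen equivalent categories of diagrams in any semi-stable model category. We deduce this from the Yoneda lemma and the invertibility of one unitriangular matrix, by splitting cofree functors where the original proof splits free ones. No induction over cells or over subobjects is needed. Of the three axioms for semi-stability we use only a special case of the first, which says that the homotopy category is additive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two very different small categories may have the same diagrams once the target category is additive. A well-known case is due to Pirashvili \cite{P}: diagrams of abelian groups on the category $\Gamma$ of finite based sets carry the same information as diagrams on the category $\mcE$ of finite sets and surjections. S{\l}omi\'nska \cite{S} made this part of a Morita theory for module-valued functors, and Helmstutler \cite{H} found a version for model categories. (A revision of his paper was published as \cite{H14}. All our references and comparisons are to the 2008 text.)

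A map in $\Gamma$ is the same as a partial function. It restricts to a subset, maps that subset onto its image, and then includes the image in the target. Helmstutler's \emph{conjugate pairs} $(\mcB,\mcA)$ axiomatize this pattern, with $\mcB$ in the role of $\Gamma$ and $\mcA$ in the role of $\mcE$. The everywhere defined maps form a bimodule, called the \emph{regular bimodule}, and so determine adjoint functors
\[
\mcL : [\mcB^\op,\mcC] \rightleftarrows [\mcA^\op,\mcC] : \mcR .
\]
His main result \cite[Theorem 7.2]{H} is the semi-stable case of the following statement.

\begin{introthm}
Let $(\mcB,\mcA)$ be a conjugate pair. Let $\mcC$ be a semi-stable model category or, more generally, a pointed model category with additive homotopy category for which the two projective model structures exist. Then $(\mcL,\mcR)$ is a Quillen equivalence.
\end{introthm}

The substance of the theorem is that the unit map splits each value $F(b)$ of a cofibrant functor into a sum of values of $\mcL F$, one for each subobject of $b$. In \cite{H} this is proved for free functors by means of a triangular matrix. It is then carried through pushouts and transfinite compositions to all cell complexes. That second stage requires homotopy colimits, and two of the three axioms for semi-stability are there to make it work.

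Later work has enlarged the class of small categories. Lack and Street \cite{LS} use enriched category theory to prove a general equivalence of Dold--Kan type for ordinary additive categories with split idempotents, and Li \cite{Li} and Warg \cite{Wg} obtain further equivalences from the Morita theory of linear categories. These are equivalences of ordinary functor categories. The closest later result is that of Walde \cite{W}, who uses $\infty$-categorical Kan extensions to treat diagrams in any weakly idempotent complete additive $\infty$-category. His theorem covers more shapes than ours, and it already shows that additivity is the relevant hypothesis. To obtain the Quillen equivalence from it, one must also compare strict with homotopy coherent diagrams and identify the resulting functors.

Our proof keeps Helmstutler's matrix \cite[proof of Proposition 6.5]{H} and applies it on the other side of an adjunction. A map from $F(b)$ to an object $Z$ is the same as a map from $F$ to the \emph{cofree} functor $c \mapsto \prod_{\mcB(b,c)} Z$. By the Yoneda lemma, then, we can split $F(b)$ for all cofibrant $F$ at once by splitting the cofree functors. That splitting can be checked one object $c$ at a time, where it is given by the matrix. We never need to know how $F$ is built, so the whole second stage of the original proof disappears. So does the need for the functoriality and naturality statements in \cite[Lemmas 5.5 and 5.7, Proposition 5.8]{H}.

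This change of side is our contribution. The definitions and elementary facts in Sections~\ref{conj_sect} and~\ref{decomp_sect}, and the product formula for $\mcR$, come from \cite{H}. We include their proofs, so that only textbook category theory and model category theory is assumed.

\subsection{Organization of the paper}

Section~\ref{prelim_sect} fixes notation and shows that the relevant homotopy categories are additive. Section~\ref{conj_sect} recalls conjugate pairs, and Section~\ref{decomp_sect} the regular bimodule. The new argument is in Section~\ref{cofree_sect}. The theorem follows in Section~\ref{main_sect}, where we also note that additivity cannot be dropped.

\section{Categorical Preliminaries}\label{prelim_sect}

\subsection{Bimodules and adjoint pairs}

Let $\mcC$ be a pointed, complete and cocomplete category, and let $\mcA$ and $\mcB$ be small categories. For an object $Z$ of $\mcC$ and a based set $S$, we write $Z \otimes S$ and $Z^S$ for the coproduct and the product of copies of $Z$ indexed by the elements of $S$ other than the basepoint. A based map $t: S \to T$ induces $Z^t: Z^T \to Z^S$, which is zero if $t$ is constant.

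Given $F: \mcB^\op \to \mcC$ and $P: \mcB \to \Sets_*$, put $F \otimes_\mcB P = \int^c F(c) \otimes P(c)$, and let $Z^P: \mcB^\op \to \mcC$ be the functor $c \mapsto Z^{P(c)}$. The universal property of the coend is a bijection
\begin{equation}\label{weight_adj}
\mcC(F \otimes_\mcB P, Z) \cong \Nat(F, Z^P),
\end{equation}
natural in $F$, $P$ and $Z$. When $P = \mcB(b,-)_+$ we have $F \otimes_\mcB P = F(b)$, and we call $Z^P$ a \emph{cofree} functor. Dually, given $G: \mcA^\op \to \mcC$ and $Q: \mcA^\op \to \Sets_*$, put $\Hom^\mcA(Q,G) = \int_a G(a)^{Q(a)}$. This turns wedges in $Q$ into products, and $\Hom^\mcA(\mcA(-,a)_+,G) = G(a)$.

A \emph{bimodule} is a functor $M: \mcA^\op \times \mcB \to \Sets_*$. Its adjoint pair is given by
\[
\mcL F(a) = F \otimes_\mcB M(a,-), \qquad \mcR G(b) = \Hom^\mcA(M(-,b),G).
\]
An element $m \in M(a,b)$ corresponds to maps $\mcB(b,-)_+ \to M(a,-)$ and $\mcA(-,a)_+ \to M(-,b)$. These induce the structure maps $\iota_m: F(b) \to \mcL F(a)$ of the coend and $\pi_m: \mcR G(b) \to G(a)$ of the end. The adjoint $\tau^\#: F \to \mcR G$ of a map $\tau: \mcL F \to G$ is characterized by
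\begin{equation}\label{adjoint_formula}
\pi_m \circ \tau^\#_b = \tau_a \circ \iota_m \qquad \text{for all } m \in M(a,b).
\end{equation}

\subsection{Model categories}

\begin{conv}\label{convention}
From now on $\mcC$ is a pointed model category such that $[\mcA^\op,\mcC]$ and $[\mcB^\op,\mcC]$ carry the \emph{projective} model structures, whose weak equivalences and fibrations are the objectwise ones. This is automatic if $\mcC$ is cofibrantly generated \cite[Theorem 11.6.1]{Hi}. We abbreviate $[\mcB^\op,\mcC]$ to $\mcM$.
\end{conv}

For objects $X$ and $Y$ of a model category, $[X,Y]$ denotes the set of maps in the homotopy category. We use three standard facts; see \cite[Theorem 1.2.10, Example 1.3.11, Lemma 1.3.10]{Ho}.
\begin{enumerate}
\item[(M1)] A map is a weak equivalence exactly when it becomes invertible in the homotopy category. Up to isomorphism, every map in the homotopy category comes from a map between objects that are both cofibrant and fibrant.
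\item[(M2)] Any product of (acyclic) fibrations is an (acyclic) fibration. Finite products of fibrant objects and finite coproducts of cofibrant objects are also products and coproducts in the homotopy category.
\item[(M3)] A Quillen pair $(L,R)$ induces an adjunction of homotopy categories. For $X$ cofibrant and $Y$ fibrant, the bijection $[LX,Y] \cong [X,RY]$ is obtained from the original one by passing to homotopy classes.
\end{enumerate}
By definition, $(L,R)$ is a \emph{Quillen equivalence} if, for all such $X$ and $Y$, a map $LX \to Y$ is a weak equivalence exactly when its adjoint is one.

\begin{lemma}\label{weight_quillen}
For every $P: \mcB \to \Sets_*$, the adjunction \eqref{weight_adj} is a Quillen pair between $\mcM$ and $\mcC$. In particular, cofibrant functors have cofibrant values.
\end{lemma}

\begin{proof}
By (M2), $Z \mapsto Z^P$ preserves fibrations and acyclic fibrations. For the second claim take $P = \mcB(b,-)_+$.
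\end{proof}

\subsection{Semi-stability and additivity}

A semi-stable model category \cite[Sections 2.2 and 2.3]{H} is by definition pointed and cofibrantly generated, so Convention~\ref{convention} applies to it. The only other part of the definition that we need is the Lower Triangular Axiom. It says that for cofibrant $X$ and $Y$, a map $X \vee Y \to X \times Y$ is a weak equivalence if its components $X \to X$ and $Y \to Y$ are weak equivalences and its component $X \to Y$ is zero. A special case is the following condition.
\begin{enumerate}
\item[(T)] For every map $g: Y \to X$ between objects that are cofibrant and fibrant, $\mat{1}{g}{0}{1}: X \vee Y \to X \times Y$ is a weak equivalence.
\end{enumerate}
The next lemma is the familiar shear map test for additivity. Its corollary is also known for derivators \cite[Proposition 3.2]{G}.

\begin{lemma}\label{additive}
A pointed model category satisfies \textup{(T)} if and only if its homotopy category is additive. In particular, the homotopy category of a semi-stable model category is additive.
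\end{lemma}

\begin{proof}
By (M1) and (M2), condition (T) says that every map of the form $\mat{1}{g}{0}{1}$ from a coproduct to a product in the homotopy category is invertible. This is so in any additive category. Conversely, the case $g = 0$ provides biproducts, so that hom-sets are commutative monoids and maps compose as matrices. If $\mat{p}{q}{r}{s}$ is inverse to $\mat{1}{g}{0}{1}$, then $s = 1$ and $q + gs = 0$. Thus every $g$ has a negative.
\end{proof}

\begin{cor}\label{diagrams_additive}
If $\ho(\mcC)$ is additive, then so is $\ho(\mcM)$. The evaluation functors $\ho(\mcM) \to \ho(\mcC)$ are additive, and together they detect isomorphisms.
\end{cor}

\begin{proof}
A cofibrant and fibrant functor has cofibrant and fibrant values, by Lemma~\ref{weight_quillen}. Since wedges, products and weak equivalences are objectwise, (T) passes from $\mcC$ to $\mcM$. The evaluation functors preserve finite products by (M2), so they are additive. They detect isomorphisms by (M1).
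\end{proof}

\section{Indexing Categories and Conjugate Pairs}\label{conj_sect}

\subsection{Indexing categories}

\begin{defn}
An \emph{indexing category} is a small category $\mcI$ with pullbacks in which every endomorphism is invertible and each $\mcI \downarrow b$ has finitely many isomorphism classes of objects.
\end{defn}

For each object $b$ choose a set $S(b)$ of representatives $i: b_i \to b$ of these classes, with $1_b \in S(b)$. For $i,j \in S(b)$ write $j \leq i$ if $j = ik$ for some $k$ in $\mcI$.

\begin{lemma}\label{EI}
In an indexing category:
\begin{enumerate}
\item[(a)] if a composite $ik$ is invertible, then so are $i$ and $k$;
\item[(b)] every map is monic;
\item[(c)] the relation $\leq$ is a partial order on $S(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $h = (ik)^{-1} i$ satisfies $hk = 1$. Then $kh$ is an idempotent, and being an endomorphism it is invertible, so $kh = 1$. Hence $k$ is invertible, and so is $i$.

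(b) Let $p$ and $q$ be the projections from the pullback of $i$ along itself, and let $d$ be the diagonal. Since $pd = qd = 1$, part (a) gives $p = d^{-1} = q$. This means that $i$ is monic.

(c) Only antisymmetry needs proof. If $j = ik$ and $i = jl$, then $kl$ is an endomorphism. By (a) the map $k$ is invertible, so $i$ and $j$ represent the same class.
\end{proof}

\subsection{Conjugate pairs}

\begin{defn}
Let $\mcU$ be a small category with subcategories $\mcI$ and $\mcA$, each containing all objects. Assume that $\mcI$ is an indexing category whose isomorphisms lie in $\mcA$. These data \emph{admit conjugation} if the following hold.
\begin{enumerate}
\item[(C1)] Every map of $\mcU$ can be written $j\alpha$ with $j \in \mcI$ and $\alpha \in \mcA$. If $j\alpha = j'\alpha'$ are two such expressions, then $\alpha' = \psi\alpha$ and $j = j'\psi$ for some isomorphism $\psi$ of $\mcI$.
\item[(C2)] Maps $\alpha \in \mcA$ and $k \in \mcI$ with a common target have a pullback square $\alpha k' = k \alpha'$ in $\mcU$ with $k' \in \mcI$ and $\alpha' \in \mcA$, unique up to an isomorphism of $\mcI$.
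\end{enumerate}
\end{defn}

Such data define a category $\mcB$ of partial maps, with the same objects as $\mcU$. A map $b \to c$ in $\mcB$ is a span
\[
b \xleftarrow{\ i\ } x \xrightarrow{\ u\ } c, \qquad i \in \mcI, \quad u \in \mcU,
\]
written $ui^*$, where we identify $ui^*$ with $(u\varphi)(i\varphi)^*$ for every isomorphism $\varphi$ of $\mcI$ with target $x$. (In \cite[Section 4.2]{H} the leg $u$ is displayed in the factored form $j\alpha$; by (C1) this gives the same maps.) Composition is
\begin{equation}\label{composition}
(vk^*)(ui^*) = (vu')(ik')^*.
\end{equation}
Here the square $uk' = ku'$ is formed by writing $u = j\alpha$ and pulling $k$ back, first along $j$ in $\mcI$ and then along $\alpha$ as in (C2). We regard $\mcU$ as a subcategory of $\mcB$ through $u \mapsto u1^*$.

\begin{defn}
A pair $(\mcB,\mcA)$ obtained in this way is a \emph{conjugate pair}.
\end{defn}

The definition in \cite{H} also allows $\mcB$ to be replaced by an equivalent category. This changes $\mcM$ only by an equivalence respecting the model structure, so we may ignore it.

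\section{The Regular Bimodule and Two Decompositions}\label{decomp_sect}

Fix a conjugate pair $(\mcB,\mcA)$. A map of $\mcB$ is \emph{regular} if it lies in $\mcU$, and \emph{singular} otherwise. Thus $ui^*$ is regular exactly when $i$ is an isomorphism of $\mcI$.

\begin{lemma}\label{ideal}
If $\sigma$ is singular, then so are all composites $\beta\sigma$ with $\beta \in \mcB$ and all composites $\sigma\alpha$ with $\alpha \in \mcA$.
\end{lemma}

\begin{proof}
If the composite \eqref{composition} is regular, then $ik'$ is invertible, and so is $i$ by Lemma~\ref{EI}(a). This proves the first claim. For the second, $(vk^*)\alpha = (v\alpha')(k')^*$ with $\alpha k' = k\alpha'$ as in (C2). If $k'$ is invertible then $\alpha k' \in \mcA$, and (C1) applied to $1 \circ (\alpha k') = k\alpha'$ shows that $k$ is invertible.
\end{proof}

We may therefore collapse the singular maps in $\mcB(a,b)_+$ to the basepoint and obtain a bimodule
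\[
\mcU_+: \mcA^\op \times \mcB \to \Sets_*, \qquad (a,b) \mapsto \mcU(a,b)_+ .
\]
This is the \emph{regular bimodule}. Both actions are by composition, with a singular composite read as the basepoint.

\begin{prop}\label{decomp}
Let $a$, $b$ and $c$ be objects.
\begin{enumerate}
\item[(a)] Each regular map $a \to b$ is uniquely of the form $j\alpha$ with $j \in S(b)$ and $\alpha \in \mcA(a,b_j)$.
\item[(b)] Each map $b \to c$ of $\mcB$ is uniquely of the form $ui^*$ with $i \in S(b)$ and $u \in \mcU(b_i,c)$.
\item[(c)] For $ui^*$ as in \textup{(b)} and $j \in S(b)$, the composite $(ui^*)j$ equals $u$ if $j = i$, and is singular unless $j \leq i$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a) and (b), an isomorphism of $\mcI$ moves the $\mcI$-component into $S(b)$, and this isomorphism can be absorbed into $\alpha$ or $u$. Two expressions of the stated form differ by an isomorphism of $\mcI$ over $b$, by (C1) in case (a) and by definition in case (b). So they involve the same element of $S(b)$. As this element is monic in $\mcI$, the isomorphism is the identity.

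For (c), we have $(ui^*)j = (uj')(i')^*$, where $ji' = ij'$ is a pullback square in $\mcI$. If $j = i$ we may take $i' = j' = 1$, because $i$ is monic. In general, if the composite is regular then $i'$ is invertible, and $j = ij'(i')^{-1}$ shows that $j \leq i$.
\end{proof}

\section{The Adjoint Pair; Cofree Functors}

From now on $(\mcL,\mcR)$ is the adjoint pair of the regular bimodule. Each $j \in S(b)$ is an element of $\mcU(b_j,b)_+$, and so gives maps $\iota_j: F(b) \to \mcL F(b_j)$ and $\pi_j: \mcR G(b) \to G(b_j)$.

\subsection{The right adjoint}

\begin{prop}\label{product}
The maps $\pi_j$ define an isomorphism
\[
\mcR G(b) \cong \prod_{j \in S(b)} G(b_j),
\]
natural in $G$. Consequently $(\mcL,\mcR)$ is a Quillen pair.
\end{prop}

\begin{proof}
The elements $j \in S(b)$ define a map $\bigvee_j \mcA(-,b_j)_+ \to \mcU(-,b)_+$, which is an isomorphism by Proposition~\ref{decomp}(a). Applying $\Hom^\mcA(-,G)$ gives the formula. By (M2), $\mcR$ then preserves fibrations and acyclic fibrations.
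\end{proof}

\subsection{Cofree functors and the left adjoint}\label{cofree_sect}

In this subsection $\ho(\mcC)$ is assumed to be additive, so that $\ho(\mcM)$ is additive as well. Fix an object $b$, let $i$ and $j$ range over the finite set $S(b)$, and put
\[
P = \mcB(b,-)_+, \qquad P_j = \mcU(b_j,-)_+ .
\]
Let $p_j: P \to P_j$ be the natural transformation $\beta \mapsto \beta j$. By definition
\[
F \otimes_\mcB P = F(b), \qquad F \otimes_\mcB P_j = \mcL F(b_j), \qquad F \otimes_\mcB p_j = \iota_j .
\]

\begin{prop}\label{cofree}
For every fibrant object $Z$ of $\mcC$, the map
\[
\theta: \bigoplus_j Z^{P_j} \longrightarrow Z^P
\]
in $\ho(\mcM)$ with components $Z^{p_j}$ is an isomorphism.
\end{prop}

\begin{proof}
By Corollary~\ref{diagrams_additive} it suffices to check this after evaluation at an object $c$. By Proposition~\ref{decomp}(b), the based maps
\[
s_i: P_i(c) \to P(c), \qquad u \mapsto ui^*,
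\]
exhibit $P(c)$ as the wedge of the $P_i(c)$. Hence the maps $Z^{s_i}$ exhibit $Z^{P(c)}$ as the product of the fibrant objects $Z^{P_i(c)}$, and so as their direct sum in $\ho(\mcC)$. In this way $\theta_c$ becomes an endomorphism of $\bigoplus_j Z^{P_j(c)}$, with $(i,j)$ entry $Z^{s_i} \circ Z^{p_j} = Z^{p_j s_i}$.

Now $p_j s_i(u) = (ui^*)j$. By Proposition~\ref{decomp}(c), the $(i,j)$ entry is the identity if $j = i$, and is zero unless $j \leq i$. Thus $\theta_c = 1 + N$, where $N_{ij} = 0$ unless $j < i$. Since $S(b)$ is a finite poset, $N$ is nilpotent, and $\theta_c$ has the inverse $1 - N + N^2 - \cdots$.
\end{proof}

\begin{rem}
The maps $s_i$ need not be natural in $c$. This does no harm, since $\theta$ is defined using only the natural maps $p_j$. The $s_i$ serve to test it at a single object.
\end{rem}

\begin{prop}\label{splitting}
For every cofibrant functor $F: \mcB^\op \to \mcC$, the map
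\[
\iota: F(b) \longrightarrow \bigoplus_j \mcL F(b_j)
\]
in $\ho(\mcC)$ with components $\iota_j$ is an isomorphism.
\end{prop}

\begin{proof}
Let $Z$ be fibrant. Lemma~\ref{weight_quillen} and (M3) give the vertical bijections in the square
\[
\begin{CD}
\bigoplus_j [F \otimes_\mcB P_j, Z] @>{[\iota,Z]}>> [F \otimes_\mcB P, Z] \\
@V{\cong}VV @VV{\cong}V \\
\bigoplus_j [F, Z^{P_j}] @>{[F,\theta]}>> [F, Z^P].
\end{CD}
\]
They are group homomorphisms, because an adjunction between additive categories is additive. The square commutes on the $j$th summand because \eqref{weight_adj} is natural with respect to $p_j$, and therefore it commutes. The bottom map is bijective by Proposition~\ref{cofree}, so the top map is too. Every object of $\ho(\mcC)$ is isomorphic to a fibrant one, and the Yoneda lemma shows that $\iota$ is invertible.
\end{proof}

\section{The Main Theorem}\label{main_sect}

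\begin{thm}\label{main}
Let $(\mcB,\mcA)$ be a conjugate pair. Let $\mcC$ be a semi-stable model category or, more generally, a model category as in Convention~\ref{convention} with $\ho(\mcC)$ additive. Then the adjoint pair
\[
\mcL : [\mcB^\op,\mcC] \rightleftarrows [\mcA^\op,\mcC] : \mcR
\]
of the regular bimodule is a Quillen equivalence.
\end{thm}

\begin{proof}
By Lemma~\ref{additive}, $\ho(\mcC)$ is additive in either case, and by Proposition~\ref{product} we have a Quillen pair. Let $\tau: \mcL F \to G$ be a map with $F$ cofibrant and $G$ fibrant. By Proposition~\ref{product} and (M2), the maps $\pi_j$ identify $\mcR G(b)$ with $\bigoplus_j G(b_j)$ in $\ho(\mcC)$. Formula \eqref{adjoint_formula} then says that $\tau^\#_b$ is the composite
\[
F(b) \xrightarrow{\ \iota\ } \bigoplus_{j \in S(b)} \mcL F(b_j) \xrightarrow{\ \bigoplus \tau_{b_j}\ } \bigoplus_{j \in S(b)} G(b_j).
\]
The first map is invertible by Proposition~\ref{splitting}, and a direct sum of maps is invertible exactly when each summand is. By (M1), $\tau^\#_b$ is a weak equivalence if and only if $\tau_{b_j}$ is one for every $j \in S(b)$. Now let $b$ vary. Since $1_b \in S(b)$, we conclude that $\tau^\#$ is a weak equivalence if and only if $\tau$ is.
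\end{proof}

\begin{cor}
The pair $(\mcL,\mcR)$ is a Quillen equivalence for every cofibrantly generated stable model category $\mcC$. It is an equivalence of categories for every complete and cocomplete additive category $\mcC$.
\end{cor}

\begin{proof}
In the first case $\ho(\mcC)$ is triangulated \cite[Chapter 7]{Ho}, hence additive. In the second, give $\mcC$ and both functor categories the model structure whose weak equivalences are the isomorphisms and in which all maps are fibrations and cofibrations. Each of these categories is then its own homotopy category.
\end{proof}

\begin{example}
Let $\mcU$ be the category of the finite sets $\{1,\dots,n\}$, $n \geq 0$, with $\mcI$ the injections and $\mcA = \mcE$ the surjections. Then $\mcB \cong \Gamma$, and $S(b)$ is the poset of subsets of $b$. The corollary gives Pirashvili's equivalence and its analogue in stable homotopy theory.
\end{example}

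We end by showing that the smallest nontrivial conjugate pair already forces $\ho(\mcC)$ to be additive. This is not needed for the proof above.

\begin{example}\label{sharp}
Let $\mcU = \mcI$ consist of a single arrow $i: 0 \to 1$, and let $\mcA$ be discrete. A functor $F$ on $\mcB^\op$ is a map $s = F(i^*): F(0) \to F(1)$ together with a retraction $F(i)$, and $\mcL F = (F(0), \operatorname{coker} s)$.

If $F$ is cofibrant, then $s$ is a cofibration. Indeed, $s$ is induced by an injection $Q = \mcB(0,-)_+ \to \mcB(1,-)_+ = P$. By \eqref{weight_adj}, lifting $s$ against an acyclic fibration $f: Z \to W$ amounts to lifting a map out of $F$ through $Z^P \to Z^Q \times_{W^Q} W^P$. The latter is objectwise a product of copies of $1_Z$ and $f$, so it is an acyclic fibration.

Suppose now that $(\mcL,\mcR)$ is a Quillen equivalence, and let $g: Y \to X$ be as in (T). Let $F$ be the inclusion $X \to X \vee Y$ with retraction $(1,g)$. Then $\mcL F = (X,Y)$ is fibrant, and the unit $\eta: F \to \mcR\mcL F$ has the value $\mat{1}{g}{0}{1}$ at the object $1$. Choose a cofibrant replacement $q: F' \to F$. For both $F'$ and $F$ the map $s$ is a cofibration between cofibrant objects, and weak equivalences between such cofibrations induce weak equivalences of cokernels \cite[Lemma 5.2.6]{Ho}. So $\mcL q$ is a weak equivalence. Hence so is its adjoint $\eta q$, and so is $\eta$. This proves (T).
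\end{example}

Theorem~\ref{main} and Example~\ref{sharp} together determine the admissible targets. A pointed, cofibrantly generated model category satisfies the conclusion of Helmstutler's theorem for all conjugate pairs if and only if its homotopy category is additive.

\end{document}
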